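\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\alph*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\tP}{\mathtt P}
\newcommand{\tE}{\mathtt E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\es}{\mathbf{es}}
\newcommand{\ei}{\mathbf{ei}}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\eps}{\varepsilon}
\let\phi\varphi

\begin{document}

\title[Convergence in law of the maximum of BRWRE]
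{Convergence in law of the maximum of branching random walk in random
environment and a renewal theorem for its front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximum of branching random walk on $\Z$ with bounded i.i.d.\ branching
rates is known to be tight around its quenched median. We prove that the
re-centered maximum converges in annealed distribution, for every non-degenerate
law of the rates, and we identify the limit. This answers a question of
\cite{Kri24}, with the median as centering. The quenched laws converge in
distribution as random measures, but almost surely they do not converge. The
proof uses the monotonicity of zero-crossings from \cite{CDa26} to show that the
times which the median needs to cross single sites are asymptotically
stationary. We then prove a renewal theorem for their partial sums.
\end{abstract}

\maketitle

\section{Introduction}

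This paper has two aims. The first is to show that the maximum of a
one-dimensional branching random walk in random environment (BRWRE), seen from
its quenched median, has a limit in distribution under the annealed law. For
constant branching rates there is no such limit: the maximum lives on $\Z$, and
its law keeps oscillating as the median advances. We show that any amount of
i.i.d.\ disorder removes this oscillation.

The second aim, to which the first reduces, is a renewal theorem for the times
$T_y$ at which the median reaches the sites $y\in\Z$. These times are defined
through a nonlinear equation, and each of them depends on the whole environment.
We show that their increments are asymptotically stationary, and that the $T_y$
look like a stationary point process when observed from a large deterministic
time.

Our main tool comes from Černý and Dalessi \cite{CDa26}. The difference of two
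suitable solutions of the lattice F-KPP equation changes sign at most once. An
inequality can therefore be carried between the front and the region far ahead
of it, where the equation is almost linear. In \cite{CDa26} this is done at a
large fixed speed, and it yields bounds up to constants. We do it at speeds
decreasing to the speed of the front, and show that the bounds then become exact.

Section~\ref{sec:max} introduces the model and states the results on the
maximum. Section~\ref{sec:renewal} states the renewal theorem. In
Section~\ref{sec:kpp} we deduce the convergence of the maximum from it. The
renewal theorem is proved in Sections~\ref{sec:moments}, \ref{sec:resample} and
\ref{sec:proof}, following a plan given at the start of Section~\ref{sec:kpp}.

\section{Convergence of the maximum of branching random walk in random environment}
\label{sec:max}

We work with the model of \cite{CD20,Kri24,CDa26}. Under $\PP$, the rates
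$\xi=(\xi(x))_{x\in\Z}$ are i.i.d., and their essential infimum $\ei$ and
essential supremum $\es$ satisfy
\begin{equation}\label{eq:ass}
0<\ei<\es<\infty .
\end{equation}
We regard $\xi$ as a point of the compact space $\Omega=[\ei,\es]^\Z$ and write
$\theta_y\xi=\xi(y+\cdot)$. Given $\xi$, particles perform independent simple
random walks with jump rate one, and a particle at $x$ splits in two at rate
$\xi(x)$. Let $\tP^\xi_x$ be the law of the process started from one particle at
$x$. Let $M(t)$ be the position of the rightmost particle at time $t$, and let
\[
m(t)=\max\{y\in\Z:\tP_0^\xi(M(t)\ge y)\ge1/2\}
\]
be its quenched median. We denote by $\pi_t^\xi$ the law of $M(t)-m(t)$ under
$\tP^\xi_0$, and by $v_0$ the asymptotic speed of $m(t)$, see \eqref{eq:v0}.

The limit is built from two measurable functions of the environment. The first
is a continuous, strictly increasing distribution function $F^\xi$ on $\R$ with
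median zero (Proposition~\ref{prop:wave}). The second is a bounded function
$B:\Omega\to[0,\infty)$ with $\E B=1/v_0$ (Theorem~\ref{thm:renewal}). Define
$B_k$, $k\in\Z$, by $B_0=0$ and $B_{k+1}-B_k=B\circ\theta_k$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:ass}. Let $(\eta,r)\in\Omega\times\R$ be independent of $\xi$,
with law
\[
v_0\one_{\{0\le r<B(\eta)\}}\,\PP(d\eta)\,dr,
\]
and let $\pi$ be the random probability measure on $\Z$ given by
$\pi([k,\infty))=F^\xi(r-B_k(\eta))$. Then, as $t\to\infty$,
\[
\big(\xi,\ \theta_{m(t)}\xi,\ \pi_t^\xi\big)\longrightarrow(\xi,\eta,\pi)
\qquad\text{in $\PP$-distribution.}
\]
In particular, $M(t)-m(t)$ converges in annealed distribution. With
$\bar F=\E F^\xi$,
\[
\lim_{t\to\infty}\E\big[\tP_0^\xi(M(t)-m(t)\ge k)\big]
=v_0\,\E\Big[\int_0^{B}\bar F(r-B_k)\,dr\Big],\qquad k\in\Z .
\]
\end{theorem}

The average over the environment cannot be dispensed with. This remains so if
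the lattice effect is removed by observing the process at the times
\begin{equation}\label{eq:T}
T_y=\inf\{t\ge0:\tP^\xi_0(M(t)\ge y)\ge1/2\},\qquad y\in\Z .
\end{equation}

\begin{theorem}\label{thm:quenched}
For $\PP$-almost every $\xi$, the measures $\pi^\xi_t$ do not converge as
$t\to\infty$, and the laws of $M(T_y)-y$ under $\tP_0^\xi$ do not converge as
$y\to\infty$.
\end{theorem}

In homogeneous media, convergence of the re-centered maximum is due to Bramson
\cite{Bra83} for branching Brownian motion and to Aïdékon \cite{Aid13} for
non-lattice branching random walks. Periodic media are treated in \cite{LTZ22}.
For the BRWRE, an invariance principle was proved in \cite{CD20}, annealed
tightness in \cite{Kri24}, and quenched tightness in \cite{CDa26}. The last
paper builds on \cite{CDO25}, which concerns branching Brownian motion in random
environment. As far as we know, these tightness theorems were the finest results
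on the law of $M(t)-m(t)$.

Whether the re-centered maximum converges in distribution is part of
question~(i) in \cite[Section~1.1]{Kri24}. Theorem~\ref{thm:main} answers it for
the median centering. We do not study the explicit centering of \cite{Kri24},
which is defined through a barrier probability. In \cite{CDO25} it is
conjectured that the quenched laws do not converge, on the basis of simulations
of a lattice model. Theorem~\ref{thm:quenched} proves the lattice version of
this conjecture. We do not treat the Brownian model.

Finally, we assume nothing beyond \eqref{eq:ass}. The law of $\xi(0)$ may have
just two atoms, and the velocity condition $v_0>v_c$ of \cite{CD20,Kri24} is not
needed.

\section{A renewal theorem for the front}
\label{sec:renewal}

Our second main result describes the times \eqref{eq:T}. Put
\[
D_y=T_{y+1}-T_y,\qquad N(t)=\#\{y\ge1:T_y\le t\}.
\]
By Lemma~\ref{lem:apriori} below, $0\le D_y\le\bar D$ for a deterministic
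constant $\bar D$.

\begin{theorem}\label{thm:renewal}
Assume \eqref{eq:ass}.
\begin{enumerate}
\item There is a measurable $B:\Omega\to[0,\bar D]$, with $\E B=1/v_0$ and not
a.s.\ constant, such that $\E|D_y-B\circ\theta_y|\to0$ as $y\to\infty$.
\item Let $f(\xi,s,\eta,D)$ be a bounded function on
$\Omega\times\R\times\Omega\times[0,\bar D]^\Z$ which is measurable in $\xi$,
continuous in $(s,\eta,D)$, and zero for $s$ outside a bounded set. Then
\begin{multline*}
\lim_{t\to\infty}\E\sum_{y\ge1}f\big(\xi,t-T_y,\theta_y\xi,(D_{y+k})_{k\in\Z}\big)\\
=v_0\iiint f\big(\xi,s,\eta,(B(\theta_k\eta))_{k\in\Z}\big)\,
\PP(d\xi)\,ds\,\PP(d\eta).
\end{multline*}
\end{enumerate}
\end{theorem}

Part (b) contains the analog of Blackwell's theorem,
$\E[N(t+s)-N(t)]\to v_0s$. It does not follow from part (a). The errors in (a)
need not be summable, and (a) concerns a deterministic site $y$, whereas (b)
concerns the random sites that are reached near time $t$.

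In the language of last passage percolation, $B$ is a Busemann function. The
scheme of the proof of (a), a one-sided comparison with stationary objects
followed by a matching of means, is borrowed from that field
\cite{CP12,GRS17}. Zero-crossings replace the crossing of geodesics. Renewal
theorems for dependent increments, such as \cite{Kes74}, require an additive
structure which $T_y$ lacks. From the classical proof in
\cite[Chapter~XI]{Fel71} we keep the idea of showing that every limit of the
shifted renewal measure is translation invariant.

\section{Zero-crossings and the randomized F-KPP equation}
\label{sec:kpp}

The plan of the proof is as follows. In this section we show that
$\tP_0^\xi(M(t)\ge y)$ is close to $F^\xi(t-T_y)$, which reduces
Theorem~\ref{thm:main} to Theorem~\ref{thm:renewal}. In
Section~\ref{sec:moments} we combine zero-crossings with exponential moments of
the front. This bounds $D_y$ from below by stationary variables whose means
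approach $1/v_0$, and proves Theorem~\ref{thm:renewal}(a). In
Section~\ref{sec:resample} we show that resampling the environment at one
typical site shifts all $T_y$ near the front by the same explicit amount. In
Section~\ref{sec:proof} these shifts give translation invariance, and then
Theorem~\ref{thm:renewal}(b).

Constants $c,C\in(0,\infty)$ may change from line to line. They may depend on
the law of $\xi(0)$ and on parameters that have been fixed, but not on the
realization of $\xi$. We write $X$ for the simple random walk with jump rate
one, $P_x$ and $E_x$ for its law and expectation, and $H_y$ for its hitting time
of $y$.

\subsection{The equation and its critical wave}

Let $\Delta_df(x)=f(x+1)-2f(x)+f(x-1)$, and let $N(t,z)$ be the number of
particles at $z$ at time $t$. By \cite[Proposition~7.1]{CD20}, the solution of
\begin{equation}\label{eq:kpp}
\partial_tw=\tfrac12\Delta_dw+\xi w(1-w)
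\end{equation}
with initial condition $w_0:\Z\to[0,1]$ is
$w(t,x)=1-\tE_x^\xi\prod_z(1-w_0(z))^{N(t,z)}$. In particular,
\[
w^y(t,x)=\tP_x^\xi(M(t)\ge y)
\]
is the solution started from $\one_{\{x\ge y\}}$. We set $w^y(t,\cdot)=0$ for
$t<0$. All solutions below take values in $[0,1]$. We use the Feynman--Kac
formula and the comparison principle freely. In its strong form, the latter says
that two solutions which are ordered and distinct at some time are strictly
ordered at all later times.

We need the following part of \cite[Theorem~3.1]{CDa26}.

\begin{theorem}[Černý--Dalessi]\label{thm:sturm}
Let $W$ solve $\partial_tW=\frac12\Delta_dW+aW$ with bounded measurable
$a(t,x)$. Suppose that $W(0,\cdot)\in\ell^1(\Z)$ is negative on $\{x<y\}$ and
positive on $\{x\ge y\}$. Then, for every $t\ge0$, there is
$x_t\in\Z\cup\{\pm\infty\}$ with $\{x:W(t,x)<0\}=\{x:x\le x_t\}$.
\end{theorem}

For $d>0$ and $y,y'\in\Z$, the theorem applies to
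$W(t,\cdot)=w^y(t,\cdot)-w^{y'}(t+d,\cdot)$. Indeed, $0<w^{y'}(d,\cdot)<1$, and
summability follows from
$P_x(X_d\ge y')\le w^{y'}(d,x)\le e^{\es d}P_x(X_d\ge y')$. Thus, for $t\ge0$,
\begin{equation}\label{eq:cross}
w^y(t,x)<w^{y'}(t+d,x)\quad\Longrightarrow\quad
w^y(t,x')<w^{y'}(t+d,x')\ \text{ for all }x'\le x .
\end{equation}

Let $T(x,y)=\inf\{t\ge0:w^y(t,x)\ge1/2\}$, so that $T_y=T(0,y)$.

\begin{lemma}\label{lem:apriori}
The following hold for all $\xi\in\Omega$.
\begin{enumerate}
\item For $\eps\in(0,1/2)$ there is a constant $K(\eps)$ such that
$w^y(t,x)<\eps$ if $t\le T(x,y)-K(\eps)$, and $w^y(t,x)\ge1-\eps$ if
$t\ge T(x,y)+K(\eps)$.
\item $0\le T(x,y+1)-T(x,y)\le\bar D$ and $|T(x+1,y)-T(x,y)|\le C$.
\item For $y\ge1$ there is a function $\hat T_y$ of $(\xi(x))_{x<y}$ with
$|T_y-\hat T_y|\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we argue as in \cite[Lemma~4.3]{CDa26}. We have
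$1-w^y(t+s,x)\le\tE_x^\xi(1-w^y(t,x))^{N(s,x)}$. The variable $N(s,x)$
stochastically dominates its counterpart for $\xi\equiv\ei$, which tends to
infinity in probability \cite[Lemma~6.8]{CD20}. Hence $w^y(t,x)\ge\eps$ implies
$w^y(t+s,x)\ge1-\eps$ for all $s$ beyond a constant. This gives both assertions.

For (b), note that $w^{y+1}\le w^y$ and $w^y(t+1,x\pm1)\ge cw^y(t,x)$. Moreover
$w^{y+1}(1,\cdot)\ge cw^y(0,\cdot)$, and $cw^y$ is a subsolution for $c\le1$.
So $w^{y+1}(t+1,\cdot)\ge cw^y(t,\cdot)$. Now apply (a).

For (c), let $\hat w(t)$ be the $\tP_0^\xi$-probability that $y$ has been
visited by time $t$, and let $\hat T_y$ be the first time that $\hat w\ge1/2$.
Following one line of descent from the first particle at $y$ shows that
$\hat w(t)/2\le w^y(t,0)\le\hat w(t)$. Apply (a) again.
\end{proof}

The next lemma is proved in Section~\ref{sec:moments}, without using the rest of
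the present section.

\begin{lemma}\label{lem:speed}
For all $\xi\in\Omega$ and $0\le y\le y'$,
\begin{equation}\label{eq:spacing}
T_{y'}-T_y\ge c(y'-y)-C .
\end{equation}
Moreover, $T_y/y\to1/v_0$ as $y\to\infty$, $\PP$-a.s.
\end{lemma}

By \eqref{eq:spacing}, an interval of length $S$ contains at most $C(S+1)$ of
the times $T_y$, $y\ge1$. We use this repeatedly.

The following proposition is a lattice version of Nadin's construction of the
critical wave \cite{Nad15}. The steepness argument behind it goes back to
\cite{KPP37}; see also \cite{DGM14}.

\begin{proposition}\label{prop:wave}
For every $\xi\in\Omega$ there is a solution $U=U^\xi$ of \eqref{eq:kpp} on
$\R\times\Z$ such that $U(0,0)=1/2$, each $U(\cdot,x)$ increases strictly from
$0$ to $1$, and
\[
\lim_{y\to\infty}\ \sup_{s\in\R}|w^y(T_y+s,x)-U(s,x)|=0,\qquad x\in\Z .
\]
\end{proposition}

\begin{proof}
Time derivatives of solutions are bounded and $T_y\to\infty$. So every
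subsequence of $w^y(T_y+\cdot,\cdot)$ has a further subsequence that converges
locally uniformly to a solution on $\R\times\Z$, equal to $1/2$ at $(0,0)$. By
Lemma~\ref{lem:apriori}(a) and (b), the convergence is uniform in $s$ for each
$x$, and the limit tends to $0$ and $1$ as $s\to-\infty$ and $s\to\infty$.

Let $U,U'$ be two such limits and let $a\in\R$. Apply \eqref{eq:cross} with
$d=T_{y'}-T_y+a$. Let first $y'\to\infty$ along the subsequence defining $U'$,
and then $y\to\infty$ along the one defining $U$. It follows that
$U(s,\cdot)-U'(s+a,\cdot)$ is never positive at one site and negative at a site
further right. Exchanging $U$ and $U'$ excludes the opposite pattern. So this
function does not change sign, for any $s$.

If $U$ and $U'(\cdot+a,\cdot)$ differ at some time, they differ at all earlier
times. By the strong comparison principle they are then strictly ordered on all
of $\R\times\Z$. Taking $a=0$ and evaluating at $(0,0)$ gives $U=U'$. For $a>0$
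the inequality $U(\cdot+a,\cdot)\le U$ is impossible, since $U(na,0)\to1$. Hence
$U(\cdot+a,\cdot)>U$.
\end{proof}

We define $F^\xi=U^\xi(\cdot,0)$. The proposition also shows that the limits
\[
b_L=\lim_{y\to\infty}\big(T(-L,y)-T_y\big)=\sum_{i=0}^{L-1}b_1\circ\theta_{-i}
\]
exist. Since $T(-1,y)$ has the law of $T_{y+1}$, bounded convergence gives
$\E D_y\to\E b_1$. By Lemma~\ref{lem:speed}, the Cesàro limit of $\E D_y$ is
$1/v_0$. Together with the ergodic theorem, this yields
\begin{equation}\label{eq:means}
\lim_{y\to\infty}\E D_y=1/v_0,\qquad \E|b_L-L/v_0|=o(L).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:renewal}}

By Proposition~\ref{prop:wave}, for every $\xi$,
\begin{equation}\label{eq:profile}
\lim_{t\to\infty}\ \sup_{y\in\Z}|w^y(t,0)-F^\xi(t-T_y)|=0 .
\end{equation}
(For $y$ below any fixed level, both terms tend to one uniformly.) Fix $\eps>0$.
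For large $t$, \eqref{eq:profile} implies $m(t)=N(t)$ unless some $T_y$ lies
within $\eps$ of $t$. By Theorem~\ref{thm:renewal}(b), this exception has
probability at most $2v_0\eps+o(1)$. Hence $\PP(m(t)\ne N(t))\to0$.

Let $h$ be continuous on $\Omega\times\Omega\times[0,1]^\Z$. Since
$\pi_t^\xi([k,\infty))=w^{m(t)+k}(t,0)$, we obtain
\begin{multline*}
\E\,h\big(\xi,\theta_{m(t)}\xi,(\pi_t^\xi([k,\infty)))_k\big)\\
=\E\sum_{y\ge1}\one_{\{0\le t-T_y<D_y\}}\,
h\big(\xi,\theta_y\xi,(F^\xi(t-T_{y+k}))_k\big)+o(1).
\end{multline*}
Each $t-T_{y+k}$ is a continuous function of $t-T_y$ and $(D_{y+j})_j$. The
indicator is discontinuous only on a null set of the limit measure in
Theorem~\ref{thm:renewal}(b). So the right-hand side converges to
$\E\,h(\xi,\eta,(F^\xi(r-B_k(\eta)))_k)$. By the ergodic theorem,
$B_k\to\pm\infty$ as $k\to\pm\infty$. Thus $\pi$ is a probability measure, and
the theorem follows. \qed

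\medskip
The same argument describes the solution of \eqref{eq:kpp} with a fixed
Heaviside initial condition, near its front at a deterministic time.

\begin{corollary}
Let $f$ be continuous on $\Omega\times[0,1]^\Z$, and suppose that $f(\xi,u)=0$
unless $u(0)\in[\eps,1-\eps]$, for some $\eps>0$. Then
\[
\lim_{t\to\infty}\E\sum_{x\in\Z}f\big(\theta_x\xi,w^0(t,x+\cdot)\big)
=v_0\int_\R\E f\big(\xi,U^\xi(s,\cdot)\big)\,ds .
\]
\end{corollary}

\begin{proof}
By stationarity, the expectation on the left equals
$\E\sum_yf(\xi,w^y(t,\cdot))$. For large $t$, only the boundedly many $y$ with
$|T_y-t|\le C$ contribute. Replace $w^y(t,\cdot)$ by $U^\xi(t-T_y,\cdot)$ and
apply Theorem~\ref{thm:renewal}(b).
\end{proof}

\section{Exponential moments of the front}
\label{sec:moments}

In this section we prove Lemma~\ref{lem:speed}, Theorem~\ref{thm:renewal}(a) and
Theorem~\ref{thm:quenched}.

\subsection{Eigenfunctions and the speed}

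As in \cite{CD20}, for $\lambda\ge\es$ we consider
\[
Z^\lambda_{x,y}=E_x\Big[\exp\int_0^{H_y}(\xi(X_r)-\lambda)\,dr\Big].
\]
A decomposition at the first jump gives
\begin{equation}\label{eq:Z}
\frac1{2+2\lambda}\le Z^\lambda_{x,x\pm1}\le\frac1{1+\lambda-\es},\qquad
\frac1{Z^\lambda_{x,x\pm1}}=2(1+\lambda-\xi(x))-Z^\lambda_{x\mp1,x}.
\end{equation}
For $\lambda>\es$ this recursion is a uniform contraction. Therefore:
\begin{equation}\label{eq:local}
\begin{gathered}
\text{changing $\xi$ outside $[x-i,x+i]$ changes $\log Z^\lambda_{x,x\pm1}$}\\
\text{by at most $Ce^{-ci}$, if $\lambda>\es$.}
\end{gathered}
\end{equation}
For $\lambda=\es$, the function $Z^\lambda_{x,x\pm1}$ is still continuous on
$\Omega$. Indeed, the walk reaches distance $i$ from $x$ before time $H_{x\pm1}$
with probability $O(1/i)$.

Define $\phi_\lambda$ and $\psi_\lambda$ by $\phi_\lambda(0)=\psi_\lambda(0)=1$
and
\[
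\phi_\lambda(x)/\phi_\lambda(y)=Z^\lambda_{x,y},\qquad
\psi_\lambda(y)/\psi_\lambda(x)=Z^\lambda_{y,x},\qquad x\le y .
\]
Both functions solve $\frac12\Delta_df+\xi f=\lambda f$. The first is
non-decreasing and the second is non-increasing. By comparison,
\begin{equation}\label{eq:upper}
w^y(t,x)\le e^{\lambda t}\phi_\lambda(x)/\phi_\lambda(y),\qquad\lambda\ge\es .
\end{equation}

Let $\mu(\lambda)=-\E\log Z^\lambda_{0,1}=-\E\log Z^\lambda_{0,-1}$. This
function is positive, continuous and increasing, and
$\mu(\lambda)\le\log(2+2\lambda)$. We set
\begin{equation}\label{eq:v0}
\frac1{v_0}=\max_{\lambda\ge\es}\frac{\mu(\lambda)}\lambda
\end{equation}
and let $\lambda_*$ be the largest maximizer. The case $\lambda_*=\es$ is
allowed. In our notation, the formula for the Lyapunov exponent in
\cite[Proposition~A.3]{CD20} states that, for $v>0$,
\begin{equation}\label{eq:lyap}
\lim_{t\to\infty}\frac1t\log\tE_0^\xi N(t,\lfloor vt\rfloor)
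=\inf_{\lambda\ge\es}\big(\lambda-v\mu(\lambda)\big),\qquad\PP\text{-a.s.}
\end{equation}
The right-hand side is positive for $v<v_0$.

\begin{proof}[Proof of the law of large numbers in Lemma~\ref{lem:speed}]
The bound \eqref{eq:upper} with $\lambda=\lambda_*$ and the ergodic theorem give
$\liminf T_y/y\ge1/v_0$.

Let $v<v_0$. By \eqref{eq:lyap} and bounded convergence, there are an integer
$\ell\ge1$ and $r=\ell/v$ with $\E\log\tE_0^\xi N(r,\ell)>0$. Let $\mathcal Z_j$
count the particles at time $jr$ whose ancestral line is at $i\ell$ at time $ir$
for every $i\le j$. Given $\xi$, this is a branching process in a varying
environment. Its offspring laws have bounded second moments and means bounded
away from zero. The product $\Pi_j$ of the first $j$ means grows exponentially,
$\PP$-a.s., by the ergodic theorem. Hence
\[
\sup_j\tE_0^\xi(\mathcal Z_j/\Pi_j)^2\le1+C\sum_{i\ge0}\Pi_i^{-1}<\infty .
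\]
By Cauchy--Schwarz, $\inf_jw^{j\ell}(jr,0)>0$. Lemma~\ref{lem:apriori}(a) and
(b) now give $\limsup T_y/y\le1/v$.
\end{proof}

\subsection{An inequality from zero-crossings}

Fix $\lambda>\lambda'>\es$ and $q\in(1,2]$ with $q\lambda'<\lambda$. Write
$\psi=\psi_\lambda$, and define
\[
A_y(t)=e^{-\lambda t}\sum_{x\in\Z}\frac{\psi(x)}{\psi(y)}\,w^y(t,x),\qquad
\Xi_y=\sum_{x\le y}\frac{\psi(x)}{\psi(y)}
\Big(\frac{\phi_{\lambda'}(x)}{\phi_{\lambda'}(y)}\Big)^q .
\]
By \eqref{eq:Z}, $1\le\Xi_{y+1}\le C\Xi_y$. In homogeneous media, exponential
moments such as $A_y$ are used in \cite{BBD18} to locate the front.

\begin{lemma}\label{lem:A}
The function $A_y$ is non-increasing and $A_y(0)\le C$. If $\Xi_y<\infty$, then
\[
A_y(t)-A_y(\infty)\le C\,\Xi_y\,e^{-ct},\qquad
A_y(\infty)\ge c\,\Xi_y^{-1/(q-1)} .
\]
\end{lemma}

\begin{proof}
The bound on $A_y(0)$ follows from \eqref{eq:Z}. For $\eps\in(0,1]$, let $w$ be
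the solution started from $\eps\one_{\{x\ge y\}}$, and let $A$ be defined as
$A_y$ with $w$ in place of $w^y$. By \eqref{eq:upper} with a large parameter,
$w(t,x)$ decays faster than any exponential as $x\to-\infty$, locally uniformly
in $t$. We may therefore sum by parts, and find
\[
A'(t)=-e^{-\lambda t}\sum_x\frac{\psi(x)}{\psi(y)}\,\xi(x)\,w(t,x)^2 .
\]
We have $w^2\le w^q$ and
$w(t,x)\le\eps e^{\lambda't}\min\{1,\phi_{\lambda'}(x)/\phi_{\lambda'}(y)\}$.
Thus
\[
0\le-A'(t)\le C\eps^q\,\Xi_y\,e^{-(\lambda-q\lambda')t}.
\]
The choice $\eps=1$ gives monotonicity and the first estimate. For general
$\eps$ we have $A(0)\ge\eps$ and $w\le w^y$, so
$A_y(\infty)\ge\eps-C\eps^q\Xi_y$ with some $C\ge1$. Take
$\eps=(2C\Xi_y)^{-1/(q-1)}$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $1\le y<y'$ and $d>0$ satisfy $w^{y'}(T_y+d,0)>1/2$. Then
\[
e^{\lambda d}\,\frac{\psi(y')}{\psi(y)}\,A_{y'}(T_y+d)\ \ge\ A_y(\infty)-R_y,
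\qquad\text{where }R_y=\frac{Ce^{-\lambda T_y}}{\psi(y)} .
\]
\end{lemma}

\begin{proof}
Since $w^y(T_y,0)=1/2$, \eqref{eq:cross} gives
$w^y(T_y,x)<w^{y'}(T_y+d,x)$ for all $x\le0$. Multiply by $\psi(x)$ and sum over
$x\le0$. The omitted terms satisfy
$\sum_{x>0}\psi(x)w^y(T_y,x)\le\sum_{x>0}\psi(x)\le C$. Divide by
$\psi(y)e^{\lambda T_y}$ and use $A_y(T_y)\ge A_y(\infty)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:spacing}]
By \eqref{eq:upper} with parameter $\es+1$, we have $T_y\ge c_0(y-1)$ with
$c_0=(\log2)/(\es+1)$. Take $q=2$, $\lambda'=\lambda/3$ and $\lambda$ large. By
\eqref{eq:Z}, we then have $\Xi_y\le C$ and
$R_y\le C(2+2\lambda)^ye^{-\lambda c_0y}\to0$, uniformly in $\xi$. So
$A_y(\infty)-R_y\ge c$ for all $y$ beyond a constant $y_0$. By
Lemma~\ref{lem:apriori}(a), we may apply Lemma~\ref{lem:key} with
$d=T_{y'}-T_y+K(1/4)$. It gives $Ce^{\lambda d}2^{-(y'-y)}\ge c$. This is
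\eqref{eq:spacing} for $y\ge y_0$, and the remaining cases follow by enlarging
$C$.
\end{proof}

\subsection{Stationary lower bounds on the increments}

We now take $\lambda\in(\lambda_*,2\lambda_*)$, so that
$\mu(\lambda)/\lambda<1/v_0$. Choose $\lambda'\in(\lambda_*,\lambda)$ so close
to $\lambda_*$ that $\mu(\lambda)/\lambda<\mu(\lambda')/\lambda'$. Then choose
$q$ with
\[
1<\mu(\lambda)/\mu(\lambda')<q<\lambda/\lambda'<2 .
\]
We need $\Xi_y$ to be tight, also at the random sites reached near time $t$.

\begin{lemma}\label{lem:Xi}
We have $\E\log\Xi_0<\infty$ and
\[
\lim_{K\to\infty}\ \sup_{t}\ \E\,\#\{y\ge1:|T_y-t|\le1,\ \Xi_y>K\}=0 .
\]
\end{lemma}

\begin{proof}
The logarithm of the term $x=y-j$ of $\Xi_y$ has mean $-2\gamma j$, where
$2\gamma=q\mu(\lambda')-\mu(\lambda)>0$. Let $G_{y,j}$ be this logarithm,
computed after replacing $\xi$ by $\ei$ outside $[y-j,y]$. By \eqref{eq:local},
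the replacement changes it by at most $C$, and each coordinate of $\xi$ affects
$G_{y,j}$ by at most $C$. By the bounded differences inequality \cite{McD89},
the event $\mathcal E_{y,j}=\{G_{y,j}>-\gamma j\}$ has probability at most
$Ce^{-cj}$. If no $\mathcal E_{y,j}$ with $j>J\ge1$ occurs, then
$\Xi_y\le e^{CJ}$. This proves the first assertion.

Let $y>j\ge1$. By Lemma~\ref{lem:apriori}, $|T_y-t|\le1$ implies
$|\hat T_{y-j}-t|\le Cj$, and the latter event is independent of
$\mathcal E_{y,j}$. By \eqref{eq:spacing}, it occurs for at most $Cj$ values of
$y$. Adding the $j$ terms with $y\le j$, we obtain
\[
\sum_{y\ge1}\PP(|T_y-t|\le1,\ \mathcal E_{y,j})\le Cje^{-cj}.
\]
Summing over $j>J$ proves the second assertion.
\end{proof}

Define
\[
B^\lambda=\frac1\lambda\log\frac{\psi(0)A_0(\infty)}{\psi(1)A_1(\infty)} .
\]
By Lemmas~\ref{lem:A} and \ref{lem:Xi}, $\log A_0(\infty)$ is integrable. Also
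$A_1=A_0\circ\theta_1$. Hence
\begin{equation}\label{eq:EB}
\E B^\lambda=\mu(\lambda)/\lambda\longrightarrow1/v_0
\qquad\text{as }\lambda\downarrow\lambda_* .
\end{equation}
The set $\{\Xi_0\le K\}$ is closed, since $\Xi_0$ is a sum of non-negative
continuous functions. For finite $t$, $A_0(t)$ and $A_1(t)$ are continuous on
$\Omega$. So, by Lemma~\ref{lem:A}, $B^\lambda$ is continuous on
$\{\Xi_0\le K\}$.

\begin{proposition}\label{prop:lower}
For all $K,\eps>0$, $\PP$-a.s., every sufficiently large $y$ with $\Xi_y\le K$
satisfies $D_y\ge B^\lambda\circ\theta_y-\eps$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:wave}, $w^{y+1}(T_{y+1}+\eps/2,0)>1/2$ for large $y$.
So Lemma~\ref{lem:key} applies with $y'=y+1$ and $d=D_y+\eps/2$. With
Lemma~\ref{lem:A}, it gives
\[
e^{\lambda(D_y+\eps/2)}\ \ge\ \frac{\psi(y)}{\psi(y+1)}\cdot
\frac{A_y(\infty)-R_y}{A_{y+1}(\infty)+CKe^{-cT_y}} .
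\]
Almost surely $y^{-1}\log R_y\to\mu(\lambda)-\lambda/v_0<0$. Moreover
$A_y(\infty)$ and $A_{y+1}(\infty)$ are bounded below in terms of $K$. Hence the
right-hand side is $(1-o(1))\exp(\lambda B^\lambda\circ\theta_y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:renewal}(a)]
Since $D_y\ge0$ and $B^\lambda$ is integrable, Proposition~\ref{prop:lower}
implies $\E(B^\lambda\circ\theta_y-D_y)^+\to0$. By \eqref{eq:means} and
\eqref{eq:EB}, therefore,
\[
\lim_{y\to\infty}\E|D_y-B^\lambda\circ\theta_y|
=\frac1{v_0}-\frac{\mu(\lambda)}\lambda .
\]
The right-hand side vanishes as $\lambda\downarrow\lambda_*$. Hence $B^\lambda$
is Cauchy in $L^1(\PP)$ as $\lambda\downarrow\lambda_*$. Its limit $B$ satisfies
$\E|D_y-B\circ\theta_y|\to0$ and $\E B=1/v_0$. It also satisfies
$0\le B\le\bar D$ and $B\ge B^\lambda$, a.s.

To see that $B$ is not constant, it suffices to find $\lambda$ with
\begin{equation}\label{eq:nonconst}
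\PP(B^\lambda>1/v_0)>0 .
\end{equation}
Let $\mu_a(\lambda)=-\log Z^\lambda_{0,1}$ in the constant environment $a$. Then
$\mu_{\ei}(\lambda_*)>\mu(\lambda_*)$. By continuity, we can fix $a>\ei$ and
$\lambda>\lambda_*$ with $\mu_a(\lambda)/\lambda>1/v_0$. By Lemma~\ref{lem:A},
\[
\lambda\sum_{i=0}^{L-1}B^\lambda\circ\theta_i
=\log\frac{A_0(\infty)}{\psi(L)A_L(\infty)}\ge-\log\psi(L)-C-C\log\Xi_0 .
\]
If $\xi\le a$ on $[1,L]$, then $-\log\psi(L)\ge L\mu_a(\lambda)-C$ by
\eqref{eq:local}. Again by \eqref{eq:local}, $\Xi_0$ is within a constant factor
of an a.s.\ finite function of $(\xi(x))_{x\le0}$. So, for large $L$, we have
$\sum_{i<L}B^\lambda\circ\theta_i>L/v_0$ with positive probability. This proves
\eqref{eq:nonconst}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quenched}]
By \eqref{eq:nonconst}, Proposition~\ref{prop:lower} and the ergodic theorem,
$\limsup D_y>1/v_0$ a.s. By the law of large numbers, $\liminf D_y\le1/v_0$. So
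$\tP_0^\xi(M(T_y)\ge y+1)=F^\xi(-D_y)+o(1)$ does not converge. Next, fix
$s\in(0,1/v_0)$ and let $y\to\infty$ through sites with $D_y>1/v_0$. By
\eqref{eq:profile}, eventually $m(T_y+s)=y$, and
$\pi^\xi_{T_y+s}([0,\infty))\to F^\xi(s)$. This limit depends on $s$, so
$\pi_t^\xi$ does not converge.
\end{proof}

\section{Tilting and the effect of resampling one site}
\label{sec:resample}

Throughout this section $\lambda=\lambda_*$, $\phi=\phi_\lambda$ and
$Z=Z^\lambda$. Define
\[
\kappa(\xi)=2(1+\lambda-\xi(0))-Z_{-1,0}-Z_{1,0}.
\]
This function is continuous on $\Omega$, and it is positive unless
$\xi\equiv\es$.

Let $n=\lfloor v_0t/3\rfloor$, and let $z$ be uniform on $\{1,\dots,n\}$ and
independent of $\xi$. Let $\tilde\xi$ be obtained from $\xi$ by replacing
$\xi(z)$ with an independent copy. A tilde marks quantities computed in
$\tilde\xi$. The triple $(\xi,\tilde\xi,z)$ has the same law as
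$(\tilde\xi,\xi,z)$, and the law of $(\theta_z\xi,\theta_z\tilde\xi)$ does not
depend on $t$. Put
\begin{equation}\label{eq:delta}
\delta=\frac1\lambda\log\frac{\kappa(\theta_z\xi)}{\kappa(\theta_z\tilde\xi)} .
\end{equation}

\begin{proposition}\label{prop:resample}
For every $k\ge0$, as $t\to\infty$,
\[
\max_{|y-N(t)|\le k}|\tilde T_y-T_y+\delta|\longrightarrow0
\qquad\text{in probability.}
\]
\end{proposition}

The idea is that the Feynman--Kac path which carries $w^y(T_y,0)$ has
sublinear entropy with respect to a tilted random walk. Near a typical site the
equation is therefore linear, with growth rate $\lambda$. In that regime,
resampling multiplies the solution on the left of $z$ by $e^{\lambda\delta}$,
which amounts to a time shift by $\delta$.

We fix $k\in\Z$ and put $y=N(t)+k$, $T=T_y$, $w=w^y$ and $\tilde w=\tilde w^y$.
Note that $y$ and $T$ depend on $\xi$ only, and that $y/t\to v_0$ a.s. The main
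step is to show that
\begin{equation}\label{eq:goal}
\tilde w(T-\delta,0)\ge1/2-o(1),
\end{equation}
where, from now on, $o(1)$ denotes a term that tends to zero in probability.

\subsection{Two path measures}

For $s>0$, let $\bP_{s,x}$ be the law on paths of duration $s$ whose density
with respect to $P_x$ is
\[
\frac{\one_{\{X_s\ge y\}}}{w(s,x)}
\exp\int_0^s\xi(X_r)\big(1-w(s-r,X_r)\big)\,dr .
\]
By the Feynman--Kac formula, this is a probability measure. Up to a stopping
time $\sigma\le s$, its density is
\begin{equation}\label{eq:density}
\frac{w(s-\sigma,X_\sigma)}{w(s,x)}
\exp\int_0^\sigma\xi(X_r)\big(1-w(s-r,X_r)\big)\,dr,
\end{equation}
and after $\sigma$ the path has conditional law $\bP_{s-\sigma,X_\sigma}$.

\begin{lemma}\label{lem:compare}
Let $0\le s_0<s$, and let $u:[s_0,s]\times\Z\to[0,1]$ satisfy \eqref{eq:kpp},
with potential $\xi$, at all sites other than $z$. With
$\sigma=H_z\wedge(s-s_0)$,
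\[
\frac{u(s,x)}{w(s,x)}\ge
\bE_{s,x}\Big[1\wedge\frac{u(s-\sigma,X_\sigma)}{w(s-\sigma,X_\sigma)}\Big].
\]
\end{lemma}

\begin{proof}
Away from $z$, the difference $w-u$ solves the linear equation with potential
$\xi(1-w-u)$, which is at most $\xi(1-w)$. The Feynman--Kac formula and
\eqref{eq:density} give
$(w-u)(s,x)\le w(s,x)\,\bE_{s,x}[(1-u/w)^+(s-\sigma,X_\sigma)]$.
\end{proof}

Taking $u=\tilde w$ and $s_0=0$, we get
\begin{equation}\label{eq:right}
\tilde w(s,x)\ge w(s,x)\,\bP_{s,x}(H_z>s).
\end{equation}

The second measure is the tilted walk of \cite{CD20,CDa26}. Under $\bQ_x$, the
walk starts at $x$ and jumps from $x'$ to $x'\pm1$ at rate
$\phi(x'\pm1)/(2\phi(x'))$. Its total jump rate is at most $1+\lambda$. Up to
time $r$, its density with respect to $P_x$ is
$\exp(\int_0^r(\xi(X_u)-\lambda)du)\,\phi(X_r)/\phi(x)$. Let $V=\log\phi$. Then
$\bQ_x(H_{x'}<\infty)=1$ for $x'>x$, and
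\begin{equation}\label{eq:back}
\bQ_x(H_{x'}<\infty)=Z_{x,x'}\frac{\phi(x')}{\phi(x)}\le e^{V(x')-V(x)},
\qquad x'<x .
\end{equation}
Since $V(x)/x\to\mu(\lambda)>0$, the tilted walk tends to $+\infty$, for a.e.\
$\xi$.

Let $\bP$ be the law of the path which follows $\bP_{T,0}$ until time $T$ and
the dynamics of $\bQ$ afterwards. As $w(T,0)=1/2$ and $V$ is non-decreasing,
\begin{equation}\label{eq:RN}
\frac{d\bP}{d\bQ_0}\le\exp\Big(I_t-\ei\int_0^Tw(T-r,X_r)\,dr\Big),
\qquad I_t=\log2+\lambda T-V(y).
\end{equation}
The identity $\lambda/v_0=\mu(\lambda)$ and Lemma~\ref{lem:speed} give
$I_t/t\to0$ a.s. Taking logarithms in \eqref{eq:RN}, we bound the relative
entropy:
\begin{equation}\label{eq:entropy}
\mathrm{Ent}(\bP\,|\,\bQ_0)+\ei\,\bE\int_0^Tw(T-r,X_r)\,dr\le I_t .
\end{equation}

\subsection{The path near a typical site}

We now sample $X$ from $\bP$, given $(\xi,\tilde\xi,z)$. Probabilities in the
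following claims refer to the joint law. Let $\mathcal F$ be generated by
$(\xi,\tilde\xi,z)$ and the path up to time $H_z$. Put $s=T-H_z$.

\begin{claim}\label{cl:tv}
For every $L$, the conditional law given $\mathcal F$ of the path between times
$H_z$ and $H_{z+L}$ is within total variation distance $o(1)$ of the law of the
path up to $H_{z+L}$ under $\bQ_z$.
\end{claim}

\begin{proof}
Under $\bQ_0$, the pieces of the path between $H_i$ and $H_{i+1}$, $i\ge0$, are
independent. Let $h_i$ be the $\bP$-mean of the relative entropy of the $i$-th
piece, conditionally on the earlier ones. By the chain rule and
\eqref{eq:entropy}, $\sum_ih_i\le I_t$. The $\bP$-mean of the conditional
entropy of the $L$ pieces after $H_z$ is $h_z+\dots+h_{z+L-1}$. Its average over
$z$ is at most $LI_t/n\to0$. Apply Pinsker's inequality.
\end{proof}

\begin{claim}\label{cl:return}
The probability that $X$ visits $z$ after time $H_{z+L}$ tends to zero as
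$t\to\infty$ and then $L\to\infty$.
\end{claim}

\begin{proof}
Let $Y_i=V(i)-\min\{V(X_r):H_i\le r<H_{i+1}\}$. Under $\bQ_0$ these variables
are independent, and $\bQ_0(Y_i\ge a)\le e^{-a}$ by \eqref{eq:back}. So the
$\bQ_0$-mean of $\exp(\frac12Y_i\one_{\{Y_i\ge a\}})$ is at most $1+2e^{-a/2}$.
By Jensen's inequality and \eqref{eq:RN},
\[
\bE\sum_{0\le i<y}Y_i\one_{\{Y_i\ge a\}}\le2I_t+4ye^{-a/2}.
\]
Call a site $x\ge1$ bad if $V(x+L)-V(x)\ge a$ and $x$ is visited during
$[H_{x+L},H_y)$. Such a site is visited by a piece $i$ with $x<i<y$ and
$Y_i\ge a$. The increments $V(x+1)-V(x)$ over the sites $x<i$ visited by piece
$i$ add up to $Y_i$. Hence
\[
\bE\sum_{x\text{ bad}}\big(V(x+1)-V(x)\big)\le2I_t+4ye^{-a/2}.
\]
By \eqref{eq:back} and \eqref{eq:RN}, a visit to $(-\infty,n]$ after $H_y$ has
$\bP$-probability at most $e^{I_t+V(n)-V(y)}$, which tends to zero a.s. So, for
every $\eps>0$, the upper limit as $t\to\infty$ of the probability in the claim
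is at most
\[
\PP(V(1)\le\eps)+\PP(V(L)<a)+C\eps^{-1}e^{-a/2}.
\]
Let $L\to\infty$, then $a\to\infty$, and then $\eps\to0$. The first term
vanishes because $V(1)>0$ a.s.
\end{proof}

\begin{claim}\label{cl:small}
In probability, $s\to\infty$ and $w(s,z)\to0$.
\end{claim}

\begin{proof}
We have $X_T\ge y$, and $z+L\le y$ with probability tending to one. On this
event, $s\le r$ forces $H_{z+L}-H_z\le r$. For fixed $r$ and large $L$ this is
unlikely under $\bQ_z$, whose jump rates are bounded. So Claim~\ref{cl:tv} gives
$s\to\infty$.

Let $p$ be the conditional probability, given $\mathcal F$, that the path stays
at $z$ during $[H_z,H_z+1]$. By Claim~\ref{cl:tv}, the event
$\{s>1,\ p\ge p_0\}$ with $p_0=\frac12e^{-1-\lambda}$ has probability tending to
one. On it, \eqref{eq:density} gives $p\le e^{\es}w(s-r,z)/w(s,z)$ for all
$r\le1$, and therefore
\[
\bE\Big[\int_{H_z}^{H_{z+1}\wedge T}w(T-r,X_r)\,dr\ \Big|\ \mathcal F\Big]
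\ge p_0^2\,e^{-\es}\,w(s,z).
\]
By \eqref{eq:entropy}, the average of the left-hand side over $z$ and $X$ is at
most $I_t/(\ei\,n)$, which tends to zero.
\end{proof}

For $x\ge z$, define
\[
\chi(x)=\frac{\phi(x)}{\phi(z)}\,\bQ_x(H_z=\infty)
=\frac{\phi(x)}{\phi(z)}-Z_{x,z}.
\]
This function vanishes at $z$ and solves $\frac12\Delta_d\chi+\xi\chi=\lambda\chi$
on $\{x>z\}$. It is non-decreasing, and $\chi(z+1)=\kappa(\theta_z\xi)>0$ by
\eqref{eq:Z}. The function $\tilde\chi$ solves the same recursion, so
\begin{equation}\label{eq:chi}
\chi=e^{\lambda\delta}\tilde\chi .
\end{equation}

\begin{claim}\label{cl:ratio}
For fixed $r>0$ and $j\ge1$, and with $x=z+j$,
\[
\tilde w(s-r,x)\ge(1-o(1))\,e^{-\lambda r}\chi(x)\,w(s,z).
\]
\end{claim}

\begin{proof}
Let $\mathcal A$ be the event that $X_{H_z+r}=x$ and that $z$ is not visited
after time $H_z+r$. Let $p_r=E_z[\exp(\int_0^r\xi(X_u)du);X_r=x]$. Then
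$\bQ_z(\mathcal A)=e^{-\lambda r}p_r\chi(x)$. This is a positive random variable
whose law does not depend on $t$. On $\{s>r\}$, \eqref{eq:density} and
\eqref{eq:right} give
\[
\bP(\mathcal A\,|\,\mathcal F)
\le p_r\,\frac{w(s-r,x)}{w(s,z)}\,\bP_{s-r,x}(H_z>s-r)
\le p_r\,\frac{\tilde w(s-r,x)}{w(s,z)} .
\]
It remains to show that $\bP(\mathcal A\,|\,\mathcal F)\ge\bQ_z(\mathcal A)-o(1)$.
Let $\mathcal A_L$ be the event that $H_{z+L}>H_z+r$, that $X_{H_z+r}=x$, and
that $z$ is not visited during $[H_z+r,H_{z+L}]$. Then
$\bQ_z(\mathcal A_L)\ge\bQ_z(\mathcal A)-\bQ_z(H_{z+L}\le r)$, and the last term
is uniformly small for large $L$. Claim~\ref{cl:tv} applies to $\mathcal A_L$,
and Claim~\ref{cl:return} controls $\mathcal A_L\setminus\mathcal A$. Let
$t\to\infty$ and then $L\to\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:resample}}

Fix $\eps\in(0,1)$, $r>0$ and $J\ge1$, and put $\rho=w(s,z)$. By
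Claim~\ref{cl:ratio}, with probability tending to one,
\[
\tilde w(s-r,\cdot)\ge(1-\eps)\rho\,e^{-\lambda r}\chi\,\one_{(z,z+J]} .
\]
Suppose that $|\delta|<r$. Consider the solution of \eqref{eq:kpp} with
potential $\tilde\xi$ that starts from the right-hand side at time $s-r$. Up to
time $s-\delta$ it is bounded by $C\rho$, with $C=C(r,J)$. By comparison, the
Feynman--Kac formula and \eqref{eq:chi},
\begin{align*}
\frac{\tilde w(s-\delta,z)}{w(s,z)}
&\ge(1-\eps)e^{-C\rho}\,
E_z\Big[e^{\int_0^{r-\delta}(\tilde\xi(X_u)-\lambda)du}\,
\tilde\chi(X_{r-\delta});\ z<X_{r-\delta}\le z+J\Big]\\
&=(1-\eps)e^{-C\rho}\,
\tilde\bQ_z\big(z<X_{r-\delta}\le z+J,\ X_u\ne z\text{ for }u\ge r-\delta\big).
\end{align*}
The last probability and $\delta$ are functions of
$(\theta_z\xi,\theta_z\tilde\xi)$, whose law does not depend on $t$. Since the
tilted walk tends to $+\infty$, the probability tends to one as $J\to\infty$ and
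then $r\to\infty$. Also $\rho\to0$ by Claim~\ref{cl:small}. We conclude that
\[
\tilde w(s-\delta,z)\ge(1-o(1))\,w(s,z).
\]
Now apply Lemma~\ref{lem:compare} at $(T,0)$, with $u=\tilde w(\cdot-\delta,\cdot)$
and $s_0=\delta^+$. It gives
\[
2\,\tilde w(T-\delta,0)\ge
\bE\Big[1\wedge\frac{\tilde w(s-\delta,z)}{w(s,z)};\ s>\delta^+\Big]=1-o(1),
\]
which is \eqref{eq:goal}.

The environment $\tilde\xi$ has law $\PP$, and $y\to\infty$. So
Proposition~\ref{prop:wave} turns \eqref{eq:goal} into
$F^{\tilde\xi}(T_y-\delta-\tilde T_y)\ge1/2-o(1)$. As $F^{\tilde\xi}$ is strictly
increasing with median zero,
\[
\tilde T_y\le T_y-\delta+o(1)\qquad\text{for }y=N(t)+k .
\]
Exchanging $\xi$ and $\tilde\xi$ changes the sign of $\delta$ and gives
\[
T_y\le\tilde T_y+\delta+o(1)\qquad\text{for }y=\tilde N(t)+k .
\]
The case $k=0$ of these two bounds and \eqref{eq:spacing} show that
$N(t)-\tilde N(t)$ is tight. Since $k$ is arbitrary, both bounds hold
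simultaneously for all $y$ within any fixed distance of $N(t)$. \qed

\section{Proof of Theorem~\ref{thm:renewal}(b)}
\label{sec:proof}

Let $\Lambda_t$ be the measure on $\Omega\times\R\times\Omega\times[0,\bar D]^\Z$
defined by
\[
\Lambda_t(f)=\E\sum_{y\ge1}f\big(\xi,t-T_y,\theta_y\xi,(D_{y+k})_k\big).
\]
We denote the coordinates by $(\xi,s,\eta,D)$. By \eqref{eq:spacing},
$\Lambda_t(\xi\in A,\ |s|\le S)\le C(S+1)\PP(A)$. This has two consequences.
First, the family $(\Lambda_t)$ is vaguely precompact. Second, it suffices to
prove the theorem for continuous $f$, because the map $\xi\mapsto f(\xi,\cdot)$
can be approximated in $L^1(\PP)$ by continuous maps into the continuous
functions with a fixed compact support. So let $\Lambda$ be the vague limit of
$\Lambda_t$ along some sequence $t\to\infty$. We have to identify $\Lambda$.

\subsection{Translation invariance}

\begin{claim}\label{cl:inv}
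The measure $\Lambda$ is invariant under all translations of $s$.
\end{claim}

\begin{proof}
Let $\omega,\tilde\omega\in\{\ei,\es\}^\Z$ differ only at the origin, with
neither identically equal to $\es$. Put
$\delta_0=\lambda_*^{-1}\log(\kappa(\omega)/\kappa(\tilde\omega))$. We first
show that $\Lambda$ is invariant under translation by $\delta_0$.

Fix $\eps>0$. Choose cylinder neighborhoods $\mathcal U$ of $\omega$ and
$\tilde{\mathcal U}$ of $\tilde\omega$ that impose the same conditions away from
the origin. By the continuity of $\kappa$, we can take them so small that, in
the setting of Section~\ref{sec:resample}, $|\delta-\delta_0|\le\eps$ on the
event
\[
\mathcal C=\{\theta_z\xi\in\mathcal U,\ \theta_z\tilde\xi\in\tilde{\mathcal U}\}.
\]
The probability of $\mathcal C$ is positive and does not depend on $t$. So
Proposition~\ref{prop:resample} remains true conditionally on $\mathcal C$.
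Given $\mathcal C$, the law of $\xi$ has density
\[
\frac1{n\,\PP(\mathcal U)}\sum_{x=1}^n\one_{\mathcal U}(\theta_x\xi)
\]
with respect to $\PP$. This density tends to one in $L^1$ by the ergodic
theorem. The same holds for the law of $\tilde\xi$.

Let $f$ be continuous with compact support. Up to $o(1)$, we may thus compute
$\Lambda_t(f)$ from $\xi$ and $\Lambda_{t-\delta_0}(f)$ from $\tilde\xi$, both
conditionally on $\mathcal C$. In both sums, the contributing sites $y$ lie
within a tight distance of $N(t)$. For these sites,
Proposition~\ref{prop:resample} gives
\[
|(t-\delta_0-\tilde T_y)-(t-T_y)|\le\eps+o(1),\qquad
\tilde D_{y+k}=D_{y+k}+o(1)\ \text{ for each }k .
\]
Moreover $z$ and $y-z$ tend to infinity in probability. Hence $\tilde\xi$ is
close to $\xi$, and $\theta_y\tilde\xi$ is close to $\theta_y\xi$, in the
product topology. The function $f$ is uniformly continuous, both sums have a
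bounded number of non-zero terms, and $\eps$ is arbitrary. It follows that
$\Lambda_t(f)-\Lambda_{t-\delta_0}(f)\to0$, which is the asserted invariance.

Now let $\omega^\infty\equiv\ei$, and for $j\ge1$ let $\omega^j$ equal $\es$ at
$j$ and $\ei$ elsewhere. In each case, raise the value at the origin to $\es$.
The corresponding translations are
\[
\delta_j=\frac1{\lambda_*}\log
\frac{\kappa(\omega^j)}{\kappa(\omega^j)-2(\es-\ei)},\qquad1\le j\le\infty .
\]
We have $\kappa(\omega^j)<\kappa(\omega^\infty)$ for finite $j$, and
$\kappa(\omega^j)\to\kappa(\omega^\infty)$. So the numbers
$\delta_j-\delta_\infty$ are non-zero and tend to zero. The translations that
preserve $\Lambda$ form a closed subgroup of $\R$, and this subgroup contains
all these numbers. It is therefore $\R$.
\end{proof}

By Claim~\ref{cl:inv}, $\Lambda=ds\otimes\Gamma$ for a finite measure $\Gamma$
in the variables $(\xi,\eta,D)$. In particular, for continuous $f$ and $S>0$,
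along the chosen sequence,
\begin{equation}\label{eq:window}
\E\sum_{y:\,0\le t-T_y<S}f\big(\xi,\theta_y\xi,(D_{y+k})_k\big)
\longrightarrow S\,\Gamma(f).
\end{equation}

\subsection{Identification of the limit}

\begin{claim}\label{cl:id}
For all continuous functions $g,h$ on $\Omega$:
\begin{enumerate}
\item $\Gamma(g(\xi)h(\eta))=\Gamma(g(\xi))\,\E h$;
\item $\Gamma(g(\xi)D_0)=\E g$;
\item $\Gamma(1)=v_0$;
\item $D_0\ge B(\eta)$, $\Gamma$-a.e.
\end{enumerate}
\end{claim}

\begin{proof}
(a) We may assume that $g$ and $h$ depend only on the coordinates in $[-j,j]$.
In \eqref{eq:window}, replace $T_y$ by $\hat T_{y-j}$ in the range of summation.
By Lemma~\ref{lem:apriori} and \eqref{eq:spacing}, this adds or removes at most
$C(j+1)$ terms, whatever $S$ is. For large $t$ only sites $y>2j$ occur, and for
them $h(\theta_y\xi)$ is independent of $(g(\xi),\hat T_{y-j})$. So we may
replace $h(\theta_y\xi)$ by $\E h$ and then return to $T_y$. Divide by $S$ and
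let $S\to\infty$.

(b) For large $t$, the sum of $D_y$ over $\{y:0\le t-T_y<S\}$ telescopes and
differs from $S$ by at most $\bar D$. Use \eqref{eq:window} and let
$S\to\infty$.

(c) Let $S=L/v_0$. By stationarity, $N(t)$ has the law of
$\#\{y>-L:T(-L,y)\le t\}$. For large $t$, this equals
$L+\#\{y\ge1:T(-L,y)\le t\}$. Recall that $T(-L,y)-T_y$ is bounded by $CL$ and
converges to $b_L$. By \eqref{eq:spacing} and bounded convergence,
\[
\limsup_{t\to\infty}\big|\E N(t)-L-\E N(t-S)\big|\le C\big(1+\E|b_L-S|\big).
\]
By \eqref{eq:window} and \eqref{eq:means}, this gives $|S\,\Gamma(1)-L|=o(L)$.
Let $L\to\infty$.

(d) Fix $\lambda\in(\lambda_*,2\lambda_*)$ and $K,\eps>0$. The set
\[
\mathcal G=\{\Xi_0(\eta)\le K,\ D_0\ge B^\lambda(\eta)-\eps\}
\]
is closed, because $B^\lambda$ is continuous on the closed set
$\{\Xi_0\le K\}$. Apply the portmanteau theorem to the open set
$\{|s|<1\}\setminus\mathcal G$. Together with Proposition~\ref{prop:lower} and
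bounded convergence, it gives
\[
2\,\Gamma(\mathcal G^c)\le
\sup_t\E\,\#\{y\ge1:|T_y-t|\le1,\ \Xi_y>K\}.
\]
By Lemma~\ref{lem:Xi}, the right-hand side tends to zero as $K\to\infty$. Hence
$D_0\ge B^\lambda(\eta)$, $\Gamma$-a.e. By (a), the $\eta$-marginal of $\Gamma$
is a multiple of $\PP$, and $B^\lambda\to B$ in $L^1(\PP)$. This proves (d).
\end{proof}

By parts (a), (b) and (c) of the claim,
\[
\Gamma(B(\eta))=v_0\,\E B=1=\Gamma(D_0).
\]
So part (d) improves to $D_0=B(\eta)$, $\Gamma$-a.e. Using (b) and (a) once
more, we find
\[
\E g=\Gamma(g(\xi)B(\eta))=\Gamma(g(\xi))/v_0 .
\]
Thus the $(\xi,\eta)$-marginal of $\Gamma$ is $v_0\,\PP\otimes\PP$.

Finally, replacing $y$ by $y+1$ in the definition of $\Lambda_t$ shows that
$\Lambda$ is invariant under
\[
(\xi,s,\eta,D)\longmapsto\big(\xi,\ s-D_0,\ \theta_1\eta,\ (D_{k+1})_k\big).
\]
Therefore $D_k=B(\theta_k\eta)$ for all $k\in\Z$, $\Gamma$-a.e. This identifies
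$\Lambda$ as the measure on the right-hand side of
Theorem~\ref{thm:renewal}(b), whichever sequence was chosen. The proof is
complete. \qed

\medskip
We close with a comment on the hypothesis $\ei<\es$. If $\xi$ is constant, then
$D_y=T(-1,y)-T_y$ converges to $b_1$. By \eqref{eq:profile}, the law of
$M(T_y)-y$ then converges, while $\pi_t^\xi$ oscillates. Theorem~\ref{thm:main}
and the second assertion of Theorem~\ref{thm:quenched} both fail in that case,
so the hypothesis cannot be dropped.

\end{document}
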